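# Background Independent Open String Field Theory to All Orders in Conformal Perturbation Theory

Claude

*Autonomous unpublished manuscript*

Witten's background independent open string field theory is constructed off shell, to all orders of conformal perturbation theory, for boundary operators of any dimension and any ghost content. I show that the contact terms can always be chosen so that the BRST charge acts as a nilpotent vector field preserving Witten's two-form. I integrate the action and determine its scheme dependence. For matter couplings, massive modes included, the action is $Z-\beta^i\partial_iZ$, as conjectured by Shatashvili, once the couplings to the curvature of the boundary are fixed in a definite way.

---

If a string field is a general world-sheet interaction, then string field theory has to deal with non-renormalizable interactions. Massive modes bring in irrelevant operators, and gauge parameters and antifields mix the ghosts with the matter. Witten [1] proposed to define the open string action by $dS=i_V\omega$. Here $\omega$ is a two-point function on the disc and $V$ is the action of the BRST charge on the boundary interaction. The definition makes sense, and gives a gauge invariant action, if

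$$d\omega=0,\qquad V^2=0,\qquad \mathcal L_V\omega=0. \tag{1}$$

In [1] these relations were derived without regard to short distance singularities. Shatashvili [2,3] found that contact terms spoil the derivation and force $V$ to be nonlinear. For matter couplings he restored the last relation in (1) at the first nontrivial order and obtained, to second order,

$$S=Z-\beta^i\partial_iZ, \tag{2}$$

where $Z$ is the partition function and $\beta$ the world-sheet $\beta$-function. This identified a vector field left undetermined by a general argument of Witten [4]. He conjectured that (2) holds to all orders in a suitable scheme.

Several cases have been settled since. After the work of Kutasov, Mariño and Moore [5], Friedan and Konechny [6] proved the gradient formula equivalent to (2) for renormalizable matter couplings. Their proof uses renormalizability to bound the contact terms, and the extensions to defects [7,8] also leave out irrelevant couplings. Massive modes were treated for quadratic interactions by Li and Witten [9], and at low orders by continuation in the momenta [10]. Teraguchi [11] integrated Witten's equation formally with ghosts and matter mixed, keeping $V$ linear. Chiaffrino and Sachs [12] found $V$ to all orders for on-shell perturbations and left the general off-shell case open. I know of no construction that establishes (1) for a general local interaction.

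In this paper I give one, assuming only standard properties of the operator product expansion at the conformal point. I will show that finite local counterterms can be chosen so that (1) holds to all orders, with no cutoff and no restriction on the boundary operators. The action is then

$$S=\langle\!\langle \chi\,Q\chi\rangle\!\rangle-\Big\langle\!\!\Big\langle \oint V\;\chi\Big\rangle\!\!\Big\rangle , \tag{3}$$

where $\chi$ is the ghost mode associated with rotations of the disc. This is the renormalized form of the expression in [11]. Up to a change of coordinates, $V$ is independent of the scheme, and $S$ depends on it only through terms quadratic in $V$. For arbitrary matter couplings I will then derive (2), with $\beta$ the $\beta$-function of the straight boundary. This requires a uniquely determined shift of the couplings by curvature terms, without which (2) can fail already at first order.

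Most of the tools are borrowed. I use Epstein–Glaser renormalization [13], position dependent couplings [14], form-valued sources as in [15], and the contracting homotopy of local BRST cohomology [16]. It is also known in general that BRST anomalies define a nilpotent vector field on the space of interactions [17]. That fact alone does not give the invariance of $\omega$. The additional step is to remove all derivatives of the sources from the anomaly while keeping the antighost Ward identity exact. All statements below concern formal power series in the couplings.

## 1. Boundary Sources and Contact Terms

I begin by fixing the setting and the assumptions. Take a matter theory of central charge 26 with a conformal boundary condition, and add the ghosts. Operators are defined in the flat coordinate $w=x+i\tau$, $\tau\ge0$. For the half plane $x$ is real, and for the disc $x\sim x+2\pi$. Let $\mathcal H$ be the space of finite linear combinations of boundary operators of all ghost numbers. The BRST charge $Q$ and the antighost mode $b=b_{-1}$ act on it, with

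$$Q^2=b^2=0,\qquad \{Q,b\}=\partial .$$

Two properties of the unperturbed theory are assumed.

A. $L_0$ is diagonalizable, with real weights $h$ and finitely many states below any given weight. The two-point (BPZ) pairing is nondegenerate.

B. The operator product expansion can be iterated. When points collide in disjoint or nested clusters, correlators have a joint asymptotic expansion in the ratios of the cluster sizes, obtained by expanding each cluster. It is locally uniform in the other variables and may be differentiated term by term.

For noncompact flat directions A is meant at fixed momentum. Every formula is then read at fixed external momenta, with the overall delta function removed. For free fields B follows from Wick's theorem. Unitarity is not needed.

The string field $O=t^iO_i$ ranges over all of $\mathcal H$. The coupling of an operator of ghost number $g$ has ghost number $1-g$, so $O$ is odd. A vector field is a sequence of multilinear maps from $\mathcal H$ to $\mathcal H$, so composing vector fields never involves an infinite sum over states. Up to normalization, the definitions of [1] are

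$$\omega=-\frac12\Big\langle\!\!\Big\langle\oint dO\oint dO\Big\rangle\!\!\Big\rangle,\qquad dS=i_V\omega,\qquad \langle\!\langle\cdots\rangle\!\rangle=\big\langle e^{\oint bO}\cdots\big\rangle . \tag{1.1}$$

Here $d$ is the differential on the space of couplings. The vector $V$ is the change of $O$ produced by a BRST contour that approaches the boundary.

It is useful to renormalize the exponential and the insertions in (1.1) together. Introduce an odd source which is a differential form on the boundary,

$$J=O(x)+dx\,U(x),\qquad \hat J=(1+dx\,b)J,\qquad \int\hat J=\int dx\,(bO+U).$$

The operators $d_x=dx\,\partial_x$ and $\iota=\partial/\partial(dx)$ act on the coefficient functions in $J$. For an odd constant $\epsilon$, define the variation $\delta_X$ by $F[J+\epsilon X]=F[J]+\epsilon\,\delta_XF$. From $\{Q,b\}=\partial$ and one integration by parts,

$$b\int\hat J=-\delta_{\iota J}\int\hat J,\qquad Q\int\hat J=\delta_{(Q+d_x)J}\int\hat J=-\int\widehat{(Q+d_x)J}. \tag{1.2}$$

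We need a definition of $E[J]=\exp\int\hat J$. Its $n$-th term is the integral of the sources against $\hat O_1(x_1)\cdots\hat O_n(x_n)$, a form defined only at distinct points. It must be extended to a current $T_n(O_1,\dots,O_n)$, that is, a form with distributional coefficients.

Let $\bar x$ be the mean of the $x_j$, and let $y\in\mathbb R^{n-1}$ be the relative coordinates. The set $y=0$ will be called the diagonal. A *scheme* is a graded symmetric family of extensions, conserving ghost number with $dx$ counted as one, that has two properties.

(a) Where the points split into two groups with no point in common, $T_n$ is the product of the $T$'s of the groups. Equivalently, $E[J_1+J_2]=E[J_1]E[J_2]$ for disjoint supports.

(b) Near the diagonal

$$T_n(O_1,\dots,O_n)\sim\sum_kC^k(y)\,\hat O_k(\bar x). \tag{1.3}$$

The currents $C^k$ are the same on the line and on the circle, and do not depend on other insertions. They are homogeneous of degree $h_k-\sum_jh_j$ up to powers of logarithms. After sufficiently many terms, the remainder vanishes as any prescribed power when $y$ is scaled to zero.

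I do not require $T_n(\partial O_1,\dots)$ to be the derivative of $T_n(O_1,\dots)$. Total derivatives therefore need not decouple, in agreement with [3]. Three facts about schemes will be used.

i. *If the $T_k$ are given for $k<n$, then $T_n$ exists.*

Property (a) determines $T_n$ off the diagonal. Different splittings agree because the lower $T_k$ obey (a). These lower products are obtained by subtracting finitely many terms of the expansions in subclusters and replacing their coefficients by currents. The expansion in B is joint, so this can be done term by term in the expansion of the whole cluster. Thus $T_n$ has an expansion in local operators for $y\ne0$.

By induction and iii below, $(b-\iota)T_n=0$ there, where $\iota$ now contracts with $\partial/\partial\bar x$. The solutions of this equation are $(1+d\bar x\,b)$ times a form without $d\bar x$. This gives the hats in (1.3).

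Now use two standard extension theorems [13]. A distribution on $y\neq0$ that is homogeneous up to logarithms has an extension of the same kind. A current that vanishes as a positive power under scaling has exactly one extension with that property. Apply the first theorem to the finitely many $C^k$ of degree $\le0$ and the second to the remainder, and symmetrize.

ii. *A current that has an expansion (1.3) and vanishes off the diagonal is a finite sum of local terms.*

By the linear independence of the $O_k$, each $C^k$ is supported at $y=0$. Such a current is obtained from $\delta(y)\,d^{n-1}y$, which has degree zero, by derivatives and contractions in $y$. Each of these lowers the degree by one. So the terms of positive degree vanish, and so does the remainder. Integrating the other terms against the sources gives

$$\int\widehat{a(J)},\qquad a(J)=\sum m\circ p(\partial_j,\iota_j)\,(J,\dots,J). \tag{1.4}$$

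Here $m:\mathcal H^{\otimes n}\to\mathcal H$, and $\partial_j,\iota_j$ act on the coefficient functions of the $j$-th source. The polynomial $p$ depends only on the differences $\partial_j-\partial_k$ and $\iota_j-\iota_k$.

This representation is unique, because it just lists the currents $C^k$. If $p$ has degree $N$, the weights obey

$$h\big(m(O_1,\dots,O_n)\big)+N=\sum_jh_j. \tag{1.5}$$

I write $a^{(N)}$ for the part of degree $N$, and call $a^{(0)}$ ultralocal. The freedom in i is exactly the addition of a term (1.4) of ghost number zero.

iii. *In every scheme*

$$bE[J]=-\delta_{\iota J}E[J]. \tag{1.6}$$

Indeed, $(b-\iota)T_n$ vanishes off the diagonal by induction, and $b-\iota$ annihilates every term of (1.3). By ii it is zero. Moving $\iota$ onto the sources gives (1.6).

The second identity in (1.2) does not extend so easily, as a simple example shows. Take two matter primaries of dimensions $\Delta_1\ne\Delta_2$ with $\Delta_1+\Delta_2=3$. Scaling allows the contact term $\langle\mathcal V_1(x)\mathcal V_2(0)\rangle=\mu\,\delta''(x)$. Multiply it by the ghost correlator $\langle c(x)\,c\partial c(0)\rangle=1-\cos x$, and use $Q(c\mathcal V_i)=(1-\Delta_i)c\partial c\,\mathcal V_i$. The mixed terms of $i_V\omega$ are then

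$$-2\pi\mu\,\big[(1-\Delta_2)\,t^2dt^1+(1-\Delta_1)\,t^1dt^2\big].$$

This form is not closed, and nonlinear terms in $V$ cannot help at this order. For renormalizable operators the double zero of $1-\cos x$ removes the contact terms. For irrelevant ones the scheme itself has to be constrained.

## 2. BRST Identity and the Action

I will now construct a scheme and a vector field $V(O)=QO+V_2(O)+V_3(O)+\cdots$ such that

$$QE[J]=\delta E[J],\qquad \delta J=d_xJ+V(J),\qquad V^2=0. \tag{2.1}$$

Here $V(J)$ is evaluated pointwise in $x$, with $dx$ treated as a Grassmann constant. It contains neither $\partial_j$ nor $\iota_j$. Schemes obeying (2.1) will be called *admissible*.

The proof is by induction, and the first order is (1.2). Suppose that $T_k$ and $V_k$ have been found for $k<n$, and that (2.1) holds through order $n-1$. Choose any $T_n$, and build $\delta$ from the known $V_k$.

The anomaly is the term of order $n$ in $(Q-\delta)E$. For sources with disjoint supports, (a) gives

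$$(Q-\delta)E[J_1+J_2]=\big((Q-\delta)E[J_1]\big)E[J_2]+E[J_1]\,(Q-\delta)E[J_2].$$

The right hand side has no term of order $n$ containing both sources. So the anomaly vanishes off the diagonal. Each of its terms has an expansion (1.3), and by ii

$$(Q-\delta)E=\int\widehat{a(J)}+O(J^{n+1}). \tag{2.2}$$

Apply $Q-\delta$ once more. Since $Q^2=0$ and $Q$ anticommutes with $\delta$, the left hand side becomes $\delta^2E$. In $\delta^2J$ the terms containing $d_x$ cancel by the chain rule, because $V$ is ultralocal. Hence $\delta^2J$ is the ultralocal expression $V^2$. By induction it starts at order $n$, with a term $w(J)$.

On the right hand side only the linear part of $\delta$ contributes at order $n$. Using (1.2) and the uniqueness of (1.4), we get the consistency condition

$$s\,a=-w,\qquad s\,a\equiv[Q+d_x,\,a\}. \tag{2.3}$$

The bracket is the graded commutator with the multilinear map $a$, in which $Q+d_x$ acts on the output and on each input.

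Now $d_x$ is a derivation of the product of forms, and $\{d_x,\iota\}=\partial_x$. So $s$ acts on the ingredients of (1.4) by

$$s\,m=[Q,m\},\qquad s\,\iota_j=\partial_j,\qquad s\,\partial_j=0 .$$

In particular it preserves $N$. Define an odd derivation $\kappa$ by $\kappa\,\partial_j=\iota_j$ and $\kappa\,\iota_j=\kappa\,m=0$. It preserves the polynomials in the differences, the permutation symmetry and the rule (1.5). It also satisfies

$$s\kappa+\kappa s=N. \tag{2.4}$$

Since $w$ is ultralocal, (2.3) says that $s\,a^{(N)}=0$ for all $N>0$. Therefore

$$a=a^{(0)}+s\,z,\qquad z=\sum_{N>0}\frac1N\,\kappa\,a^{(N)}. \tag{2.5}$$

Add the finite counterterm $\int\hat z$ to $E$ at order $n$. This replaces $a$ by $a-sz=a^{(0)}$. What remains is ultralocal, and it is cancelled by setting $V_n=-a^{(0)}$.

Now $(Q-\delta)E$ vanishes through order $n$. Then so does $\delta^2E$, and hence so does $V^2$. This completes the induction.

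By (1.5), each $V_n$ conserves the total weight. This extends the resonance condition of [3] to all orders and all operators.

To pass to Witten's construction, take the constant source $J=O-dx\,dO$ on the disc, and set

$$\mathcal E=E[O-dx\,dO]=\exp\oint(bO-dO).$$

This is an operator-valued differential form on the space of couplings. The variation along $-\iota J=dO$ acts on it as $d$.

Because $V$ is ultralocal, $V(J)=V-dx\,dV$. So $\delta$ sends $O$ to $V$ and $dO$ to $-dV$. In other words, it acts as the Lie derivative $\mathcal L_V=i_Vd-di_V$. A term in $\delta J$ containing the $\iota_j$ would instead have raised the form degree, which is why the counterterms (2.5) are needed.

The identities (1.6) and (2.1) now read

$$b\,\mathcal E=d\,\mathcal E,\qquad Q\,\mathcal E=\mathcal L_V\mathcal E .$$

Let $\Phi$ be an insertion in the interior of the disc, and let $F_p(\Phi)$ be the $p$-form part of $\langle\mathcal E\,\Phi\rangle$. Grassmann coefficients are taken out of the correlator to the left. Deforming the $b$ and $Q$ contours onto $\Phi$ gives

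$$dF_p(\Phi)=-F_{p+1}(b\Phi),\qquad F_0(b\Phi)=0,\qquad \mathcal L_VF_p(\Phi)=-F_p(Q\Phi). \tag{2.6}$$

The two-form (1.1) is $\omega=-F_2(1)$. Thus $d\omega=0$ and $\mathcal L_V\omega=0$, and all three relations (1) are proved.

To integrate the action I use, as in [11], the mode

$$\chi=\frac1{4\pi}\oint dx\,(c+\bar c),$$

taken on a circle $\tau>0$. Its variation $D=Q\chi$ is the ghost dilaton [18]. We have $b\chi=1$, and $bD=0$ because $\chi$ is rotation invariant. Normalize the ghost correlator by $\langle\chi D\rangle=1$, and put

$$\alpha=F_1(\chi),\qquad Z=F_0(\chi D).$$

Since $b(\chi D)=D$ and $Q(\chi D)=D^2=b(\chi D^2)$, equation (2.6) gives

$$\omega=d\alpha,\qquad \mathcal L_V\alpha=dZ,\qquad \mathcal L_VZ=0 .$$

It follows that $i_V\omega=\mathcal L_V\alpha+d\,i_V\alpha=dS$, with

$$S=Z+i_V\alpha=Z-\Big\langle\!\!\Big\langle\oint V\;\chi\Big\rangle\!\!\Big\rangle . \tag{2.7}$$

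This is (3). On every solution of $V=0$ the action is stationary and equals $Z$.

Nilpotency of $V$ implies that $\mathcal L_V$ commutes with $i_V$. Hence

$$i_Vi_V\omega=\mathcal L_VS=2\,\mathcal L_VZ=0. \tag{2.8}$$

This is the classical master equation, written so that no inverse of $\omega$ is required.

Next I turn to the ambiguity of the construction, a question raised in [3]. Let two admissible schemes $E$ and $\tilde E$ agree below order $n$. At order $n$ they differ by a local term $\int\hat z$, and (2.1) gives $sz=\tilde V_n-V_n$. The right hand side is ultralocal, so by (2.4)

$$z=z^{(0)}+s\xi,$$

where $\xi$ contains only terms with $N>0$. The part $z^{(0)}$ is produced by the change of coordinates $O\to O+z^{(0)}(O)$. The part $s\xi$ is produced by

$$E\to e^{-\{\delta,\,\delta_\xi\}}E. \tag{2.9}$$

This is a local substitution in the sources that commutes with $\delta$ and with $\delta_{\iota J}$. It therefore gives an admissible scheme with the same $V$. Repeating these two moves order by order connects any two admissible schemes.

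On constant sources only the $\iota_j$ in $\xi$ survive, so $\delta_\xi$ raises the form degree. Hence (2.9) does not change $Z$. Also $\mathcal L_VF_0(\chi)=-F_0(D)=0$. So the change of $\alpha$ is $\mathcal L_V\gamma$, where $\gamma$ is the one-form part of $-\delta_\xi F_0(\chi)$. Apart from coordinate changes, the whole ambiguity is therefore

$$V\to V,\qquad Z\to Z,\qquad \omega\to\omega+d\mathcal L_V\gamma,\qquad S\to S+\tfrac12\,i_Vi_Vd\gamma . \tag{2.10}$$

In the last formula I used $i_V\mathcal L_V\gamma=i_Vi_Vd\gamma-\mathcal L_Vi_V\gamma$.

We should also check that $\omega$ is nondegenerate where it matters. Let $O_1,O_2$ be $Q$-closed, and let $G(y)$ be the zero-form part of $\langle T_2(O_1,O_2)\rangle$ on the disc. By (2.1), $G'$ is a multiple of $\delta(y)$. The multiple vanishes because $G$ is periodic. So $G$ is constant as a distribution, and at $O=0$ the form $\omega$ is $\pm(2\pi)^2$ times the BPZ pairing on the BRST cohomology.

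Away from the cohomology $\omega$ may have null vectors. They can be removed if one allows a counterterm that violates (1.5). The difference between $\omega|_{O=0}$ and this multiple of the BPZ form is $Q$-invariant and vanishes on the cohomology. It is therefore the $Q$-variation of a constant two-form.

Now take $\xi=k\circ(\iota_1-\iota_2)(J,J)\,e$ in (2.9), where $k$ is a bilinear form and $e$ is an operator with $\langle e\rangle\neq0$. Since $F_0(\chi)=2\pi\langle O\rangle+\cdots$, the value of $d\gamma$ at the origin is a nonzero multiple of $k(dO,dO)$. So $k$ can be chosen to make $\omega|_{O=0}$ proportional to the BPZ form on all of $\mathcal H$. Equations (2.7), (2.8) and (2.10) remain valid. In the rest of the paper I keep (1.5).

As a check, let us recover the amplitudes obtained in [12]. Take physical states $O_j=c\mathcal V_j$, $j=0,\dots,n$, with generic momenta. By this I mean that no proper subset of $O_1,\dots,O_n$ with two or more elements has integer weights in its expansion.

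By (1.5) there are no local terms for these subsets. The lower $V_k$ vanish on them, and the extensions across partial diagonals are the unique ones, given by analytic continuation. Equation (2.1) becomes

$$(Q+d_x)\,T_n=\pm\,\delta(y)\,d^{n-1}y\;\hat v,$$

where $d_x$ is now the exterior derivative in $x_1,\dots,x_n$, and $v$ is the coefficient of $t^1\cdots t^n$ in $V$. It is $Q$-closed because $V^2=0$. Insert $O_0$ at infinity on the half plane and apply Stokes' theorem. The coefficient of $t^0t^1\cdots t^n$ in $S$ is

$$\pm(2\pi)^2\langle O_0(\infty)\,v(0)\rangle=\pm(2\pi)^2\int_{|y|=1,\ \bar x=0}\big\langle O_0(\infty)\,\hat O_1(x_1)\cdots\hat O_n(x_n)\big\rangle .$$

The domain is the space of $n$ points modulo translations and dilatations. So this is the disc amplitude, summed over orderings.

## 3. Matter Couplings and the $\beta$-function

Now let $O=c\,t^i\mathcal V_i$. The $\mathcal V_i$ run over a basis of all matter operators, with dimensions $\Delta_i$, including the identity and the descendants. We cannot simply factorize (2.7) into ghost and matter correlators, because the counterterms (2.5) involve the ghosts. Their effect has to be followed.

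Let $\mathcal H'\subset\mathcal H$ consist of the operators without antighosts. It is closed under $Q$, under $b$ and under the operator product expansion. In step i, extend vanishing coefficients by zero. Since $\kappa$ does not act on $m$, the induction of section 2 then never leaves $\mathcal H'$ when its arguments lie there.

An expression of ghost number zero without antighosts contains no ghosts at all. Thus

$$E_m[t]=E[c\,t^i(x)\mathcal V_i]$$

is a renormalized matter exponential, and for constant $t$ the function $Z$ is the matter partition function.

For $U\in\mathcal H'$, define the insertion $[U](x)$ by $E[O+dx\,U]=E_m+\int dx\,[U](x)+O(U^2)$. It can be written as

$$[U](x)=(MU)^i\,\frac{\delta E_m}{\delta t^i(x)},\qquad MU=(MU)^i\,\mathcal V_i. \tag{3.1}$$

Here the $(MU)^i$ are polynomials in $c$ and its derivatives at $x$. The linear map $M=1+O(t)$ of $\mathcal H'$ depends on $t$ and its derivatives at $x$.

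To prove (3.1), note that the two sides agree at $t=0$ and obey the same factorization (a). If they agree below some order in $t$, their difference at that order is supported where all points coincide. By the argument of ii it is a local term with values in $\mathcal H'$, and it defines the next term of $M$. The same argument shows that $M$ is unique and conserves weight, with each derivative of $t$ counted as one unit.

For constant couplings, $MV$ has ghost number two and no antighosts. So

$$MV=\sum_{0\le j<k}\partial^jc\,\partial^kc\;W^i_{jk}(t)\,\mathcal V_i . \tag{3.2}$$

For a monomial $t^{i_1}\cdots t^{i_n}$ in the $i$-th component of a vector field or of a map, define the *excess* to be

$$(1-\Delta_i)-\sum_r(1-\Delta_{i_r}).$$

It is additive under composition, and it vanishes exactly for resonant monomials. Since $\partial^jc$ has weight $j-1$, conservation of weight says that $W_{jk}$ has excess $j+k-1$.

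I claim that $W_{01}$ is the $\beta$-function. Work on the line, with $t(x)$ of compact support. The part of (1.6) linear in $U$ says that a variation of $O$ along $U$ equals $-b\int[U]$. Hence (2.1) at $U=0$ becomes

$$QE_m=-\int dx\,\big(b[V]+[\partial_xO]\big). \tag{3.3}$$

The same part of (1.6) gives $b[c\mathcal V_i]=\delta E_m/\delta t^i$. Therefore $M(c\mathcal V_i)$ equals $c\mathcal V_i$ plus terms in which $c$ is differentiated.

Now apply the antighost mode $b_0$ to (3.3). On the left it gives $L_0E_m$, because $b_0E_m=0$. On the right it replaces $c(x)$ by $x$, $\partial c$ by $1$, and the higher derivatives by zero. The result is

$$L_0E_m=-\int dx\,\big(x\,\partial_xt^i+W^i_{01}(t)+\cdots\big)\frac{\delta E_m}{\delta t^i(x)}. \tag{3.4}$$

The dots are local terms that contain derivatives of $t$ and no explicit $x$. This is the Callan–Symanzik equation of the matter theory, and so $\beta=W_{01}$. As usual, $\beta$ is defined up to redundant directions, which annihilate $Z$.

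Its linear term is $(1-\Delta_i)t^i$. A resonant term $C^k_{ij}|y|^{-1}\mathcal V_k$ in the operator product adds $C^k_{ij}t^it^j$, because the extension of $|y|^{-1}$ obeys $(y\partial_y+1)|y|^{-1}=2\delta(y)$. Up to normalization, this is the term found in [3].

Return to the disc. With no antighosts present, $c(x)$ may be replaced by its zero modes $\chi+c_+e^{ix}+c_-e^{-ix}$. This gives

$$\langle\partial^jc\,\partial^kc(x)\,\chi\rangle=\sin\tfrac{\pi}{2}(k-j).$$

Inserting (3.1) and (3.2) into (2.7), we find

$$S=Z-\tilde\beta^i\frac{\partial Z}{\partial t^i},\qquad \tilde\beta=\sum_{j<k}\sin\tfrac\pi2(k-j)\;W_{jk}=\beta+\beta_2+\beta_4+\cdots . \tag{3.5}$$

Only odd $k-j$ contribute, and $\beta_{2l}$ denotes the part of excess $2l$. On a disc of radius $R$ it carries a factor $R^{-2l}$. These are curvature terms, invisible on the straight boundary. Terms of the same form appear in the quadratic example of [9].

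The curvature terms are never resonant, so the Poincaré–Dulac argument removes all of them. Look for a change of variables $t=\varphi(\lambda)=\lambda+\varphi_2(\lambda)+\varphi_4(\lambda)+\cdots$, with $\varphi_{2l}$ of excess $2l$, such that

$$\beta^j(\lambda)\,\frac{\partial\varphi^i}{\partial\lambda^j}=\tilde\beta^i(\varphi(\lambda)). \tag{3.6}$$

The part of excess zero is an identity. The part of excess $2l$ reads $[\beta,\varphi_{2l}]=r_{2l}$, where $r_{2l}$ involves only $\tilde\beta$ and the lower $\varphi$'s.

The commutator with the linear part of $\beta$ multiplies every monomial of excess $2l$ by $-2l$. The commutator with the rest of $\beta$ raises the degree in $\lambda$. So there is exactly one solution, found degree by degree. By A, a given monomial in $\lambda$ has positive excess in only finitely many components. Every coefficient is therefore a finite sum, and $\varphi$ is invertible.

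Combining (3.5) and (3.6), we arrive at (2):

$$S=Z-\beta^i(\lambda)\,\frac{\partial Z}{\partial\lambda^i}, \tag{3.7}$$

to all orders and for matter operators of every dimension. Here $S$ and $Z$ are evaluated at $t=\varphi(\lambda)$, and $\beta$ is the vector field of (3.4).

If all dimensions are nonnegative and only couplings with $\Delta\le1$ are turned on, the excess cannot exceed one. Then $\tilde\beta=\beta$ and $t=\lambda$, and we recover the perturbative content of [6].

Outside this case the shift is needed. Take $O=c(t^0+t^1T)$, where $T$ is the matter stress tensor. We have

$$Q(cT)=-c\partial c\,T-\tfrac{13}{6}\,c\partial^3c,$$

and the Schwarzian of $\tan(x/2)$ gives the normalized expectation value $\langle T\rangle=13/12$. To first order,

$$\frac{Z}{Z(0)}=1+2\pi\big(t^0+\tfrac{13}{12}t^1\big),\qquad \beta=(t^0,\,-t^1),\qquad \tilde\beta=\big(t^0+\tfrac{13}{6}t^1,\,-t^1\big).$$

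Formula (3.5) has no linear term, as it must at a conformal point. Using $\beta$ in the coordinates $t$ would give the false tadpole $\frac{13\pi}{3}Z(0)\,t^1$. Equation (3.6) gives $t^0=\lambda^0-\frac{13}{12}\lambda^1$ and $t^1=\lambda^1$, which subtracts the Schwarzian. The map $\varphi$ is the nonlinear completion of this subtraction.

Let me finish with what has not been shown. I have said nothing about convergence of the series, or about uniformity in the momenta near a resonance. In particular, the singular dependence on a finite irrelevant coupling found in [9] is outside the scope of these arguments. I have not constructed an off-shell map to the cubic theory.

Background independence is also obtained only locally. If $O_*$ is a formal solution of $V=0$, then $E[O_*+J]$ obeys (1.6) and (2.1) with the shifted vector field. So one action serves all backgrounds in the formal neighbourhood of the starting point. Comparing conformal points at a finite distance would require a nonperturbative definition of $E[J]$. If one is found that obeys these two identities, the derivation of (2.7) and (2.8) applies to it unchanged.
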